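\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\alph*),font=\normalfont}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
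\newcommand{\Db}{\mathbf{D}^{\mathrm b}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\sT}{\mathsf T}
\newcommand{\sL}{\mathsf L}
\newcommand{\sW}{\mathsf W}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\HH}{\mathbb H}

\begin{document}

\title[Calabi--Yau factorizations on K3 surfaces]{Arbitrarily long Calabi--Yau factorizations into spherical twists on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Spherical twists, K3 surfaces, positive factorizations, Calabi--Yau categories}
\subjclass[2020]{14F08, 14J28, 14J32}

\begin{abstract}
We study the relations among autoequivalences of a K3 surface that have the shape of the monodromy relation of a Calabi--Yau Lefschetz fibration. On an elliptic curve such relations are bounded. We show that on K3 surfaces both the genus and the length are unbounded. There is a Kummer surface on which, for every $g\geq0$, the shift $[4-4g]$ is a product of $g$ commutators and an arbitrarily large number of spherical twists. For $g\leq1$ this holds on every elliptic K3 surface with a reducible fibre and infinite Mordell--Weil group.
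\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

It is a long-standing question whether projective Calabi--Yau threefolds fall into finitely many topological types, see \cite{Lee} for a recent discussion. Finiteness fails for non-K\"ahler complex threefolds \cite{HS}, and one can ask on which side Calabi--Yau categories lie. Fibrations reduce a part of this question to group theory. A Lefschetz fibration is described by a relation among Dehn twists of the fibre, and the spherical twists of Seidel and Thomas \cite{ST} are the categorical counterpart of Dehn twists.

Consider a Lefschetz fibration with Calabi--Yau fibres over a closed surface of genus $g$. Its graded monodromy expresses a shift $[2k]$ as a product of $g$ commutators and of Dehn twists, where $k$ is the degree of the Hodge bundle. The canonical class of the total space vanishes when $k=2-2g$. This motivates the following definition, in which $\sT_\cE$ is the twist along a spherical object $\cE$.

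\begin{definition}[Calabi--Yau factorization]\label{def:cy}
Let $X$ be a smooth projective variety with trivial canonical bundle. A \emph{Calabi--Yau factorization} of \emph{genus} $g$ and \emph{length} $n$ on $X$ is a relation
\begin{equation}\label{eq:cy}
[\Phi_1,\Psi_1]\cdots[\Phi_g,\Psi_g]\;\sT_{\cE_1}\cdots\sT_{\cE_n}=[4-4g]
\end{equation}
in $\Aut(\Db(X))$, where $\cE_1,\dots,\cE_n$ are spherical objects.
\end{definition}

Inverse twists are not allowed in \eqref{eq:cy}. If $X$ is an elliptic curve, then $\Aut(\Db(X))$ maps onto the braid group on three strands, and abelianization gives $n=24(1-g)$. Thus $(g,n)$ is $(0,24)$ or $(1,0)$, as for elliptic K3 and abelian surfaces. If $X$ is a K3 surface of Picard rank one, Nordskova and Van den Bergh \cite{NV} showed that spherical twists generate a free group and classified the spherical objects. By their description, a product of spherical twists determines the number of its factors.

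We ask whether the genus and the length of Calabi--Yau factorizations on a given K3 surface are bounded. Our main result shows that neither is.

\begin{theorem}\label{thm:main}
Let $E$ be the elliptic curve $y^2=x^3+x+1$ and let $S$ be the Kummer surface of $E\times E$. For every $g\geq0$, there are Calabi--Yau factorizations of genus $g$ on $S$ of arbitrarily large length.
\end{theorem}

In genus zero and one, a stronger statement holds for a much larger class of surfaces.

\begin{theorem}\label{thm:elliptic}
Let $S\to\mathbb P^1$ be an elliptic K3 surface with a section. Assume that there is a reducible fibre and that the Mordell--Weil group is infinite. Let $\Theta$ be any element of the group generated by the twists $\sT_{\cO_C(a)}$, where $C$ is a component of a reducible fibre and $a\in\ZZ$.
\begin{enumerate}
\item For infinitely many $n$, the functor $\Theta\circ[4]$ is a product of $n$ spherical twists.
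\item For infinitely many $n$, the functor $\Theta$ is a product of one commutator and $n$ spherical twists.
\end{enumerate}
In particular, taking $\Theta=\id$, there are arbitrarily long Calabi--Yau factorizations of genus zero and of genus one on $S$.
\end{theorem}

For $g\geq2$ the shift in \eqref{eq:cy} is negative, so this case does not follow from the previous ones by adding trivial commutators. We obtain it from six involutions of $\Db(E\times E)$, one for each vertex of a right-angled hyperbolic hexagon, whose product is a nonzero shift up to the sign automorphism, see Proposition~\ref{prop:hexagon}.

\begin{remark}
The closest earlier work is that of Hashimoto and Sano \cite{HS}. They glue two rational threefolds along an automorphism of infinite order of a common anticanonical K3 surface, blow up many elliptic curves, and smooth the result. Theorem~\ref{thm:elliptic}(a) translates this idea into a relation among spherical twists.

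In mapping class groups of surfaces, arbitrarily long positive factorizations were found by Baykur and Van Horn-Morris \cite{BV} and by Dalyan, Korkmaz and Pamuk \cite{DKP}. The device of lengthening a relation by changing one entry of a commutator goes back to Baykur, Korkmaz and Monden \cite{BKM}. The continuity argument in Lemma~\ref{lem:polygon} is the one used by Milnor \cite{Mil} for triangle groups.
\end{remark}

\begin{remark}
We do not settle the boundedness problem for smooth and proper $3$-Calabi--Yau categories. A Calabi--Yau factorization is not known to produce such a category, and the examples of \cite{HS} suggest that in general it does not. Our results show that the monodromy relation alone gives no bound, even when the K3 surface is fixed.
\end{remark}

\begin{question}~
\begin{enumerate}
\item Is there a K3 surface on which the shift $[2]$ has arbitrarily long factorizations into spherical twists?
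\item For $g\geq2$, can $[4-4g]$ be replaced in Theorem~\ref{thm:main} by a smaller shift?
\end{enumerate}
\end{question}

\subsection{Plan of the paper}
In Section~\ref{sec:prelim} we collect the known relations among spherical twists that we need, together with some results on abelian and Kummer surfaces. Section~\ref{sec:elliptic} contains the proof of Theorem~\ref{thm:elliptic}. In Section~\ref{sec:higher} we construct the hexagon relation and deduce Theorem~\ref{thm:main}.

\subsection{Notation and conventions}
We work over $\CC$, and all functors are derived. The group $\Aut(\Db(X))$ consists of the isomorphism classes of $\CC$-linear exact autoequivalences, which we identify with their Fourier--Mukai kernels. Shifts are central in this group. We write $[\Phi,\Psi]=\Phi\Psi\Phi^{-1}\Psi^{-1}$, and $\sL_D=-\otimes\cO(D)$ for a divisor class $D$. A \emph{root} of a lattice is a vector $\delta$ with $\delta^2=-2$, and $s_\delta(v)=v+(v,\delta)\delta$ is the associated reflection.

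\section{Preliminaries}\label{sec:prelim}

In this section we recall two sources of products of spherical twists, namely rational curves and double covers. We then review stability conditions on abelian surfaces and the descent of autoequivalences to Kummer surfaces.

\subsection{Spherical twists}
Let $S$ be a projective K3 surface. An object $\cE\in\Db(S)$ is \emph{spherical} if $\Hom^\bullet(\cE,\cE)=\CC\oplus\CC[-2]$. By \cite{ST}, its twist
\[
\sT_\cE(\cF)=\cone\bigl(\Hom^\bullet(\cE,\cF)\otimes\cE\to\cF\bigr)
\]
is an autoequivalence, and $\Phi\sT_\cE\Phi^{-1}=\sT_{\Phi(\cE)}$ for every autoequivalence $\Phi$. Hence a conjugate of a product of $n$ spherical twists is again a product of $n$ spherical twists.

\begin{lemma}[{\cite[Lemma~4.15]{IU}}]\label{lem:curve}
Let $C\subset S$ be a smooth rational curve and let $a\in\ZZ$. Then
\[
\sT_{\cO_C(a-1)}\sT_{\cO_C(a)}=\sL_C .
\]
Consequently, if $D$ is linearly equivalent to a sum of $k$ smooth rational curves, not necessarily distinct, then $\sL_D$ is a product of $2k$ spherical twists.
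\end{lemma}

\subsection{Double covers}
For a Fourier--Mukai functor $F$ with right adjoint $F^R$, the \emph{twist} and the \emph{cotwist} are the cones of $FF^R\to\id$ and of $\id\to F^RF$, respectively. The functor is \emph{spherical} if both are equivalences. We use the following factorization theorem; see also \cite{Can,HLS}.

\begin{theorem}[{\cite[Theorem~11]{AA}}]\label{thm:AA}
Let $F\colon\Db(R)\to\Db(S)$ be a spherical functor whose cotwist is a shift of the Serre functor of the smooth projective variety $R$. If $\cE_1,\dots,\cE_r$ is a full exceptional collection on $R$, then the objects $F(\cE_i)$ are spherical and the twist of $F$ is $\sT_{F(\cE_1)}\cdots\sT_{F(\cE_r)}$.
\end{theorem}

\begin{proposition}\label{prop:double}
Let $\iota$ be a non-symplectic involution of $S$ with nonempty fixed curve $B$. There is a product of spherical twists $\sW$ which commutes with $\sL_B$ and satisfies
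\[
\sW^2\sL_{2B}=[2].
\]
\end{proposition}

\begin{proof}
The quotient $R=S/\iota$ is a smooth rational surface, so it has a full exceptional collection by \cite{Orl}. The quotient map $\pi$ is flat and $\pi_*\cO_S=\cO_R\oplus\omega_R$. Thus the cotwist of $\pi^*$ is $-\otimes\omega_R$, a shift of the Serre functor.

The functor $\pi^*\pi_*$ has kernel $\cO_{S\times_RS}$. The scheme $S\times_RS$ is the union of the diagonal $\Delta$ and the graph $\Gamma$ of $\iota$, which meet along $B$. The exact sequence
\[
0\to\cO_\Gamma(-B)\to\cO_{S\times_RS}\to\cO_\Delta\to0
\]
shows that the twist of $\pi^*$ is $\sW=\iota^*\sL_{-B}[1]$. So $\pi^*$ is spherical, and $\sW$ is a product of spherical twists by Theorem~\ref{thm:AA}. Since $\iota^*B=B$, the functor $\sW$ commutes with $\sL_B$, and $\sW^2=\sL_{-2B}[2]$.
\end{proof}

\subsection{Stability conditions on abelian surfaces}
Let $A$ be an abelian surface. Its algebraic Mukai lattice is $N(A)=\ZZ\oplus\NS(A)\oplus\ZZ$, with the pairing
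\[
\bigl((r,D,s),(r',D',s')\bigr)=D\cdot D'-rs'-r's .
\]
The vectors of $N(A)\otimes\CC$ whose real and imaginary parts span a positive definite plane form an open set with two components, which are exchanged by complex conjugation. Let $\cP^+(A)$ be the component containing $\exp(i\omega)$ for $\omega$ ample. We identify central charges with vectors of $N(A)\otimes\CC$ through the Mukai pairing.

\begin{theorem}[{\cite[Theorem~15.2]{Bri}, \cite[Theorem~3.15]{HMS}}]\label{thm:stab}
Let $\Stab^\dagger(A)$ be the component of the space of numerical stability conditions on $A$ that contains the standard ones, with central charge $\exp(\beta+i\omega)$. It is preserved by all autoequivalences. The central charge defines an equivariant map
\[
\Stab^\dagger(A)\to\cP^+(A),
\]
which is the universal cover and whose deck group is generated by $[2]$.
\end{theorem}

The circle action $\Omega\mapsto e^{i\pi t}\Omega$ on $\cP^+(A)$ lifts to the action of $\RR$ on $\Stab^\dagger(A)$ that translates phases. This action commutes with autoequivalences, and the integers act by shifts.

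\begin{lemma}\label{lem:fixed}
Suppose that $\Xi\in\Aut(\Db(A))$ acts trivially on $N(A)$ and fixes a point of $\Stab^\dagger(A)$. Then $\Xi=P\otimes\varphi_*(-)$, where $P\in\Pic^0(A)$ and $\varphi$ is an automorphism of the variety $A$ acting trivially on $\NS(A)$.
\end{lemma}

\begin{proof}
By Theorem~\ref{thm:stab}, the functor $\Xi$ acts as a deck transformation with a fixed point, so it fixes every point of $\Stab^\dagger(A)$. For a standard stability condition, the stable objects of phase one and class $(0,0,1)$ are exactly the skyscraper sheaves \cite[Lemma~10.1 and \S15]{Bri}. Hence $\Xi$ permutes these sheaves. By \cite[Corollary~5.23]{Huy} it has the form $P\otimes\varphi_*(-)$ for a line bundle $P$ and an automorphism $\varphi$. Since $P=\Xi(\cO_A)$ has class $(1,0,0)$, it lies in $\Pic^0(A)$. It follows that $\varphi$ acts trivially on $\NS(A)$.
\end{proof}

\subsection{Kummer surfaces}\label{sec:kummer}
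Let $S$ be the Kummer surface of $A$. We identify $\Db(S)$ with the derived category of $\{\pm1\}$-equivariant sheaves on $A$ by the McKay correspondence \cite{BKR}. Let $\chi\in\Aut(\Db(S))$ be the involution given by tensoring with the sign character.

Let $H\subset\Aut(\Db(A))$ be the centralizer of $(-1)^*$. Let $\widetilde H$ be the group of isomorphism classes of kernels of autoequivalences of $\Db(A)$ together with a linearization for the diagonal action of $\{\pm1\}$. Since $\mathrm H^2(\ZZ/2,\CC^*)=0$, Ploog's theorem takes the following form.

\begin{theorem}[{\cite[Theorem~6]{Plo}}]\label{thm:ploog}
Forgetting the linearization defines a surjection $\widetilde H\to H$. Its kernel is central of order two, generated by $\cO_\Delta$ with the sign linearization. Acting on equivariant objects defines a homomorphism $\widetilde H\to\Aut(\Db(S))$. It maps this generator to $\chi$, and it maps $(-1)^*$ with its natural linearization to the identity.
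\end{theorem}

If $\gamma$ is a group automorphism of $A$, then $\gamma^*$ has a natural linearization. Its image in $\Aut(\Db(S))$ is the pullback along the induced automorphism $\bar\gamma$ of $S$, because the universal subscheme in $S\times A$ is invariant under $\bar\gamma\times\gamma$.

\section{Factorizations on elliptic K3 surfaces}\label{sec:elliptic}

In this section we prove Theorem~\ref{thm:elliptic}. Let $S\to\mathbb P^1$ be as in its statement, with zero section $\sigma_0$ and fibre class $f$. We call a divisor class \emph{vertical} if it is an integral combination of fibre components. Equivalently, its restriction to the generic fibre is trivial.

The sections that meet the identity component of every fibre form a subgroup of finite index in the Mordell--Weil group. We fix one of infinite order, call it $\sigma_1$, and write $\sigma_k$ for its $k$-th multiple. The translation $\tau$ by $\sigma_1$ is an automorphism of $S$. It preserves every fibre component, and $\tau_*\sigma_k=\sigma_{k+1}$.

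\begin{lemma}\label{lem:height}
There is an integer $h>0$ such that, for all $k\in\ZZ$, we have in $\Pic(S)$
\[
\sigma_{k+1}-2\sigma_k+\sigma_{k-1}=hf,\qquad \sigma_k+\sigma_{-k}=2\sigma_0+k^2hf .
\]
\end{lemma}

\begin{proof}
The class $\sigma_1-2\sigma_0+\sigma_{-1}$ is trivial on the generic fibre and orthogonal to every fibre component. By Zariski's lemma it equals $hf$ for some $h\in\QQ$. Intersecting with $\sigma_0$ gives $h=\sigma_1\cdot\sigma_0+\sigma_{-1}\cdot\sigma_0+4$, which is a positive integer. Applying $\tau^k_*$ gives the first formula. By induction,
\[
\sigma_k=\sigma_0+k(\sigma_1-\sigma_0)+\tfrac{k(k-1)}2\,hf ,
\]
and the second formula follows.
\end{proof}

\begin{lemma}\label{lem:vertical}
Let $V$ be a vertical class and let $\Theta$ be as in Theorem~\ref{thm:elliptic}. For $m\gg0$, the functor $\sL_{V+mf}\,\Theta$ is a product of $n(m)$ spherical twists, where $n(m)\to\infty$ as $m\to\infty$.
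\end{lemma}

\begin{proof}
By Lemma~\ref{lem:curve} we have $\sT_{\cO_C(a)}^{-1}=\sL_{-C}\sT_{\cO_C(a-1)}$. We substitute this for every inverse twist in a word for $\Theta$, and move the line bundles to the left by conjugating the twists. This gives $\Theta=\sL_{-Z}\Theta'$, where $Z$ is vertical and $\Theta'$ is a possibly empty product of spherical twists.

The components of the reducible fibres are smooth rational curves. Since there is at least one reducible fibre, they generate the group of vertical classes. For each such component $C$, the class $f-C$ is a sum of such components, and so is $f$. Hence, for $m\gg0$, the class $V-Z+mf$ is a sum of smooth rational curves, and the number of summands tends to infinity with $m$. We conclude by Lemma~\ref{lem:curve}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:elliptic}]
(a) Let $\iota$ be the fibrewise inversion. It is a non-symplectic involution, and its fixed curve $B$ contains $\sigma_0$. On the generic fibre, $B$ is the divisor of $2$-torsion points. This divisor has degree four and sum zero, so
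\[
B=4\sigma_0+V
\]
in $\Pic(S)$ for some vertical class $V$. Set $B_k=\tau_*^kB=4\sigma_k+V$.

Let $\sW$ be as in Proposition~\ref{prop:double}, and set $\sW_k=\tau_*^k\sW\tau_*^{-k}$. This is a product of spherical twists which commutes with $\sL_{B_k}$, and $\sW_k^2\sL_{2B_k}=[2]$. Multiplying the relations for $k$ and $-k$, we obtain
\[
\sW_k^2\;\sL_{2B_k+2B_{-k}}\;\sW_{-k}^2=[4].
\]
By Lemma~\ref{lem:height},
\[
2B_k+2B_{-k}=16\sigma_0+4V+8k^2hf .
\]
Since $[4]$ is central, we may permute the factors cyclically, and we get
\[
\Theta\circ[4]=\sW_{-k}^2\,\sW_k^2\,\sL_{16\sigma_0}\,\bigl(\sL_{4V+8k^2hf}\,\Theta\bigr).
\]
The functor $\sL_{16\sigma_0}$ is a product of $32$ spherical twists by Lemma~\ref{lem:curve}. For $k\gg0$, Lemma~\ref{lem:vertical} writes the last factor as a product of spherical twists, whose number tends to infinity with $k$.

(b) Set $D=\sigma_0-\sigma_1$. Lemma~\ref{lem:height} gives $\tau_*D-D=-hf$, so $[\tau_*,\sL_{kD}]=\sL_{-khf}$. Therefore
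\[
\Theta=[\tau_*,\sL_{kD}]\,\bigl(\sL_{khf}\,\Theta\bigr),
\]
and we apply Lemma~\ref{lem:vertical} for $k\gg0$.
\end{proof}

\section{Factorizations of higher genus}\label{sec:higher}

In this section $E$ is the curve $y^2=x^3+x+1$, $A=E\times E$, and $S$ is the Kummer surface of $A$. We use only two properties of $E$. First, it has no complex multiplication, because $j(E)=6912/31$ is not an algebraic integer. Second, it is defined over $\QQ$ and has no rational point of order two, because $x^3+x+1$ has no rational root.

\subsection{Involutions attached to roots}
The group automorphisms of $A$ form the group $\GL_2(\ZZ)$. The product polarization identifies $\NS(A)$ with the group of symmetric integral $2\times2$ matrices. The class $Q$ has self-intersection $2\det Q$, and $\gamma^*Q=\gamma^tQ\gamma$ for $\gamma\in\GL_2(\ZZ)$.

Let $G_E\subset\Aut(\Db(E))$ be generated by tensoring with the line bundle of the origin and by the Poincar\'e transform. It acts on $\mathrm H^{\mathrm{ev}}(E,\ZZ)=\ZZ^2$ through the whole group $\SL_2(\ZZ)$, see \cite{Muk}. Let $G\subset\Aut(\Db(A))$ be generated by the shift, the functors $\gamma^*$ with $\gamma\in\GL_2(\ZZ)$, and the external products $\Phi\boxtimes\Psi$ with $\Phi,\Psi\in G_E$. Every element of $G$ commutes with $(-1)^*$ and has a kernel defined over $\QQ$, since this is true for the generators.

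\begin{lemma}\label{lem:involution}
Let $\delta\in N(A)$ be a root. There are $\Phi\in G$ and an involution $\gamma\in\GL_2(\ZZ)$ such that $\Phi^{-1}\gamma^*\Phi$ acts on $N(A)$ as $s_\delta$. If $\delta\in\NS(A)$, we can take $\Phi=\id$.
\end{lemma}

\begin{proof}
Suppose first that $\delta=Q\in\NS(A)$, so that $\det Q=-1$. Put $\gamma=JQ$, where $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then $\gamma$ has trace $0$ and determinant $-1$. Hence it is an involution, and $\gamma^*$ has eigenvalues $1,1,-1$ on $\NS(A)$. The matrix $J^tQJ$ is the adjugate of $Q$, so
\[
\gamma^*Q=Q(J^tQJ)Q=-Q .
\]
As $\gamma^*$ is an isometry that acts trivially on $\mathrm H^0(A)$ and $\mathrm H^4(A)$, it acts on $N(A)$ as $s_\delta$.

In general, it suffices to find $\Phi\in G$ with $\Phi(\delta)\in\NS(A)$. The external products preserve the K\"unneth decomposition
\[
\mathrm H^{\mathrm{ev}}(A,\ZZ)=\bigl(\mathrm H^{\mathrm{ev}}(E,\ZZ)\otimes\mathrm H^{\mathrm{ev}}(E,\ZZ)\bigr)\oplus\bigl(\mathrm H^1(E,\ZZ)\otimes\mathrm H^1(E,\ZZ)\bigr).
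\]
The second summand lies in $\mathrm H^2(A,\ZZ)$. The first is the group of integral $2\times2$ matrices, on which $\SL_2(\ZZ)\times\SL_2(\ZZ)$ acts by row and column operations, and its antidiagonal matrices lie in $\mathrm H^2(A,\ZZ)$. By the Smith normal form, every orbit contains an antidiagonal matrix. This gives $\Phi$.
\end{proof}

\begin{lemma}\label{lem:sign}
If $\Xi\in G$ acts trivially on $N(A)$ and fixes a point of $\Stab^\dagger(A)$, then $\Xi=(\pm1)^*$.
\end{lemma}

\begin{proof}
Write $\Xi=P\otimes\varphi_*(-)$ as in Lemma~\ref{lem:fixed}, with $\varphi(a)=\gamma(a)+x$ for some $\gamma\in\GL_2(\ZZ)$ and $x\in A$. Since $\gamma^tQ\gamma=Q$ for every symmetric matrix $Q$, we have $\gamma=\pm1$. The pair $(x,P)\in A\times\Pic^0(A)\simeq E^4$ is determined by $\Xi$. It is $2$-torsion because $\Xi$ commutes with $(-1)^*$, and it is Galois invariant because the kernel of $\Xi$ is defined over $\QQ$. As $E(\QQ)[2]=0$, the pair is zero.
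\end{proof}

\subsection{The hexagon relation}
Consider the following three vectors of $N(A)$, of which the first two lie in $\NS(A)$:
\[
e_0=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad e_1=\begin{pmatrix}1&0\\0&3\end{pmatrix},\qquad e_2=(1,0,-3).
\]
They are pairwise orthogonal, with squares $-2$, $6$ and $6$. Let $M$ be their real span, and write $(x_0;x_1,x_2)$ for $x_0e_0+x_1e_1+x_2e_2$. The set
\[
\HH=\{x\in M\mid x_0^2-3x_1^2-3x_2^2=1,\ x_0>0\}
\]
is a hyperbolic plane, with $\cosh d(x,y)=x_0y_0-3x_1y_1-3x_2y_2$. It contains the six roots
\begin{align*}
\delta_1&=(1;0,0),&\delta_2&=(2;1,0),&\delta_3&=(4;2,1),\\
\delta_4&=(5;2,2),&\delta_5&=(4;1,2),&\delta_6&=(2;0,1).
\end{align*}
We read indices modulo six.

\begin{lemma}\label{lem:right}
The points $\delta_1,\dots,\delta_6$ are, in cyclic order, the vertices of a convex right-angled hexagon in $\HH$.
\end{lemma}

\begin{proof}
Geodesics are straight lines in the coordinates $(x_1/x_0,x_2/x_0)$. In these coordinates the points are
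\[
(0,0),\quad(\tfrac12,0),\quad(\tfrac12,\tfrac14),\quad(\tfrac25,\tfrac25),\quad(\tfrac14,\tfrac12),\quad(0,\tfrac12),
\]
which are the vertices of a convex hexagon in cyclic order. For every $j$ one computes $\cosh d(\delta_j,\delta_{j+1})=2$ and $\cosh d(\delta_{j-1},\delta_{j+1})=4$. By the hyperbolic law of cosines, the angle at $\delta_j$ is right.
\end{proof}

Let $\cQ\subset\cP^+(A)$ be the set of those vectors $u+iu'$ for which $u,u'\in M$ are orthonormal. The plane spanned by $u$ and $u'$ is the tangent plane of $\HH$ at a unique point $p$, and the pair $(p,u)$ determines $u'$. Thus $\cQ$ is the circle bundle of tangent directions of $\HH$, and the circle action on $\cP^+(A)$ rotates its fibres.

Let $\widetilde\cQ$ be the preimage of $\cQ$ in $\Stab^\dagger(A)$. By Theorem~\ref{thm:stab}, the map $\widetilde\cQ\to\HH$ is a principal $\RR$-bundle, so $\widetilde\cQ$ is the universal cover of $\cQ$. Hence the universal cover of the group $\mathrm{SO}^+(M)$ of orientation-preserving isometries of $\HH$ acts on $\widetilde\cQ$.

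For $p\in\HH$, let $\theta\mapsto R(p,\theta)$ be the one-parameter subgroup of this universal cover that lifts the rotations about $p$. We orient $\HH$ so that $R(p,\pi)$ acts as $[1]$ on the fibre of $\widetilde\cQ$ over $p$. Then $R(p,2\pi)$ is a deck transformation that agrees with $[2]$ on this fibre, so it acts as $[2]$ on all of $\widetilde\cQ$.

\begin{lemma}\label{lem:polygon}
There is a sign $\varepsilon\in\{\pm1\}$ such that $R(\delta_1,\varepsilon\pi)\cdots R(\delta_6,\varepsilon\pi)$ acts on $\widetilde\cQ$ as $[8\varepsilon]$.
\end{lemma}

\begin{proof}
Consider any convex hexagon with vertices $q_1,\dots,q_6$ in cyclic order and interior angles $\theta_j$. Let $\ell_j$ be the reflection in the side $q_jq_{j+1}$. Then $\ell_{j-1}\ell_j$ is the rotation about $q_j$ by $2\varepsilon\theta_j$, where the sign $\varepsilon$ depends only on the orientation of the cyclic order. The product of these six rotations is the identity. Hence
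\[
R(q_1,2\varepsilon\theta_1)\cdots R(q_6,2\varepsilon\theta_6)
\]
lies in the kernel of the covering homomorphism. This kernel is discrete, so the product does not change when the hexagon is deformed.

Shrink the hexagon of Lemma~\ref{lem:right} to the point $\delta_1$ by scaling the coordinates $(x_1/x_0,x_2/x_0)$. The angles converge to those of a Euclidean hexagon, whose sum is $4\pi$. The product therefore equals $R(\delta_1,8\varepsilon\pi)$, which acts as $[8\varepsilon]$.
\end{proof}

Using Lemma~\ref{lem:involution}, we choose involutions $I_j=\Phi_j^{-1}\gamma_j^*\Phi_j\in G$ which act on $N(A)$ as $s_{\delta_j}$. Since $\delta_1,\delta_2\in\NS(A)$, we take $\Phi_1=\Phi_2=\id$.

\begin{proposition}\label{prop:hexagon}
In $\Aut(\Db(A))$ we have
\[
I_1I_2I_3I_4I_5I_6=(\pm1)^*\circ[2\varepsilon].
\]
\end{proposition}

\begin{proof}
The reflection $s_{\delta_j}$ preserves $M$, so $I_j$ preserves $\widetilde\cQ$. It fixes pointwise the fibre of $\cQ$ over $\delta_j$, because this fibre consists of vectors orthogonal to $\delta_j$. Hence $I_j$ acts on the fibre of $\widetilde\cQ$ over $\delta_j$ as an even shift. This shift is zero because $I_j^2=\id$.

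The restriction of $-s_{\delta_j}$ to $M$ is the rotation by $\pi$ about $\delta_j$. So $I_j\circ[\varepsilon]$ and $R(\delta_j,\varepsilon\pi)$ cover the same map of $\cQ$. They agree on the fibre over $\delta_j$, hence on all of $\widetilde\cQ$. By Lemma~\ref{lem:polygon}, the functor
\[
\Xi=I_1\cdots I_6\circ[6\varepsilon-8\varepsilon]
\]
acts trivially on $\widetilde\cQ$. In particular it acts trivially on $M$. It also acts trivially on $M^\perp$, since every $s_{\delta_j}$ does. Lemma~\ref{lem:sign} now gives $\Xi=(\pm1)^*$.
\end{proof}

\subsection{Descent to the Kummer surface}
We first turn the hexagon relation into a Calabi--Yau factorization of genus two and length zero on $S$, keeping track of one entry of a commutator.

\begin{proposition}\label{prop:genus2}
There are an automorphism $\alpha$ of $S$, autoequivalences $b,c,d$ of $\Db(S)$ and a class $L\in\Pic(S)$ with the following properties.
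\begin{enumerate}
\item We have $[\alpha^*,b]\,[c,d]=[-4]$.
\item The class $L-\alpha^*L$ is a nonempty sum of smooth rational curves.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) We use Theorem~\ref{thm:ploog}. Choose a lift of each $\Phi_j$ to $\widetilde H$, and lift $\gamma_j^*$ by its natural linearization. This gives an involution in $\widetilde H$ that lifts $I_j$. Let $J_j\in\Aut(\Db(S))$ be its image. Then $J_j^2=\id$, each $J_j$ commutes with $\chi$, and
\[
J_1=\bar\gamma_1^*,\qquad J_2=\bar\gamma_2^* .
\]
Proposition~\ref{prop:hexagon} gives $J_1\cdots J_6=\chi^a\circ[2\varepsilon]$ with $a\in\{0,1\}$. The right-hand side commutes with every $J_j$. Inverting and permuting cyclically, we also get
\[
J_2J_1J_6J_5J_4J_3=\chi^a\circ[-2\varepsilon].
\]
After renumbering if necessary, we may thus assume that $\varepsilon=-1$; the renumbering exchanges the indices $1$ and $2$. Then $J_1\cdots J_5=J_6\chi^a\circ[-2]$, and so
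\begin{equation}\label{eq:square}
(J_1J_2J_3J_4J_5)^2=[-4].
\end{equation}
Let $\alpha$ be the automorphism of $S$ with $\alpha^*=J_1J_2$. Put
\[
u=J_1J_2J_3,\qquad b=J_3J_2,\qquad c=u^{-1}J_4,\qquad d=J_5J_4 .
\]
Since the $J_j$ are involutions,
\[
[\alpha^*,b]=u^2,\qquad [c,d]=u^{-1}J_4J_5\,u\,J_4J_5 .
\]
The product of these two commutators is the left-hand side of \eqref{eq:square}.

(b) The plane $\Pi=\QQ e_0\oplus\QQ e_1\subset\NS(A)\otimes\QQ$ is nondegenerate and has basis $\delta_1,\delta_2$. It is preserved by $\gamma_1^*\gamma_2^*=s_{\delta_1}s_{\delta_2}$. A vector $v\in\Pi$ fixed by this isometry satisfies $(v,\delta_1)\delta_1=(v,\delta_2)\delta_2$, so it is orthogonal to both roots and vanishes. Hence there are $L_A\in\NS(A)$ and an integer $m>0$ such that
\[
L_A-\gamma_1^*\gamma_2^*L_A=me_1 .
\]
Let $\beta\colon\widehat A\to A$ be the blow-up of the $2$-torsion points and $q\colon\widehat A\to S$ the quotient map. The homomorphism $q_*\beta^*\colon\NS(A)\to\Pic(S)$ is $\GL_2(\ZZ)$-equivariant. It maps the fibre classes of the two projections $A\to E$ to the fibre classes $f_1,f_2$ of the induced elliptic fibrations $S\to E/\{\pm1\}$. Therefore $L=q_*\beta^*L_A$ satisfies
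\[
L-\alpha^*L=m(f_1+3f_2).
\]
Both fibrations have fibres of type $I_0^*$, so $f_1$ and $f_2$ are sums of smooth rational curves.
\end{proof}

We can now prove the main theorem.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The fibration $S\to E/\{\pm1\}$ induced by the first projection has reducible fibres. The graphs of the endomorphisms of $E$ give infinitely many distinct sections of it. So the cases $g=0$ and $g=1$ follow from Theorem~\ref{thm:elliptic}.

Let $g\geq2$, and take $\alpha,b,c,d,L$ as in Proposition~\ref{prop:genus2}. In any group one has
\[
[\alpha^*,b^{g-1}]=\prod_{i=0}^{g-2}b^i[\alpha^*,b]b^{-i},
\]
where $i$ increases from left to right. We substitute $[\alpha^*,b]=[c,d]^{-1}\circ[-4]$ and obtain
\begin{equation}\label{eq:genusg}
[\alpha^*,b^{g-1}]\,K=[4-4g],
\end{equation}
where $K$ is the product of the $g-1$ commutators $b^i[c,d]b^{-i}$ in decreasing order of $i$.

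For $k\geq1$ we have $\alpha^*\sL_{kL}=\sL_{k\alpha^*L}\,\alpha^*$, and hence
\[
[\alpha^*,\sL_{kL}b^{g-1}]=\sL_{k\alpha^*L}\,[\alpha^*,b^{g-1}]\,\sL_{-kL}.
\]
Together with \eqref{eq:genusg}, this gives
\[
[\alpha^*,\sL_{kL}b^{g-1}]\;\bigl(\sL_{kL}K\sL_{-kL}\bigr)\;\sL_{k(L-\alpha^*L)}
=\sL_{k\alpha^*L}\circ[4-4g]\circ\sL_{-k\alpha^*L}=[4-4g].
\]
The first two factors on the left form a product of $g$ commutators. By Proposition~\ref{prop:genus2}(b) and Lemma~\ref{lem:curve}, the third is a product of at least $2k$ spherical twists. This is a Calabi--Yau factorization of genus $g$ and length at least $2k$, and $k$ is arbitrary.
\end{proof}

\begin{thebibliography}{BKM13}

\bibitem[AA13]{AA} N.~Addington and P.~S.~Aspinwall, \emph{Categories of massless D-branes and del Pezzo surfaces}, J. High Energy Phys. (2013), no.~7, 176.

\bibitem[BKM13]{BKM} R.~\.I.~Baykur, M.~Korkmaz and N.~Monden, \emph{Sections of surface bundles and Lefschetz fibrations}, Trans. Amer. Math. Soc. \textbf{365} (2013), 5999--6016.

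\bibitem[BV16]{BV} R.~\.I.~Baykur and J.~Van Horn-Morris, \emph{Topological complexity of symplectic $4$-manifolds and Stein fillings}, J. Symplectic Geom. \textbf{14} (2016), 171--202.

\bibitem[Bri08]{Bri} T.~Bridgeland, \emph{Stability conditions on K3 surfaces}, Duke Math. J. \textbf{141} (2008), 241--291.

\bibitem[BKR01]{BKR} T.~Bridgeland, A.~King and M.~Reid, \emph{The McKay correspondence as an equivalence of derived categories}, J. Amer. Math. Soc. \textbf{14} (2001), 535--554.

\bibitem[Can08]{Can} A.~Canonaco, \emph{Exceptional sequences and derived autoequivalences}, arXiv:0801.0173.

\bibitem[DKP15]{DKP} E.~Dalyan, M.~Korkmaz and M.~Pamuk, \emph{Arbitrarily long factorizations in mapping class groups}, Int. Math. Res. Not. (2015), 9400--9414.

\bibitem[HLS16]{HLS} D.~Halpern-Leistner and I.~Shipman, \emph{Autoequivalences of derived categories via geometric invariant theory}, Adv. Math. \textbf{303} (2016), 1264--1299.

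\bibitem[HS23]{HS} K.~Hashimoto and T.~Sano, \emph{Examples of non-K\"ahler Calabi--Yau $3$-folds with arbitrarily large $b_2$}, Geom. Topol. \textbf{27} (2023), 131--152.

\bibitem[Huy06]{Huy} D.~Huybrechts, \emph{Fourier--Mukai transforms in algebraic geometry}, Oxford University Press, 2006.

\bibitem[HMS08]{HMS} D.~Huybrechts, E.~Macr\`i and P.~Stellari, \emph{Stability conditions for generic K3 categories}, Compos. Math. \textbf{144} (2008), 134--162.

\bibitem[IU05]{IU} A.~Ishii and H.~Uehara, \emph{Autoequivalences of derived categories on the minimal resolutions of $A_n$-singularities on surfaces}, J. Differential Geom. \textbf{71} (2005), 385--435.

\bibitem[Lee26]{Lee} N.-H.~Lee, \emph{Updates on Calabi--Yau manifolds from pairs of non-compact Calabi--Yau manifolds}, arXiv:2608.07694.

\bibitem[Mil75]{Mil} J.~Milnor, \emph{On the $3$-dimensional Brieskorn manifolds $M(p,q,r)$}, in Knots, groups, and $3$-manifolds, Ann. of Math. Stud. \textbf{84}, Princeton University Press, 1975, 175--225.

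\bibitem[Muk81]{Muk} S.~Mukai, \emph{Duality between $D(X)$ and $D(\hat X)$ with its application to Picard sheaves}, Nagoya Math. J. \textbf{81} (1981), 153--175.

\bibitem[NV24]{NV} A.~Nordskova and M.~Van den Bergh, \emph{Groups generated by spherical twists on K3 surfaces and full exceptional collections on Fano threefolds}, arXiv:2412.06023.

\bibitem[Orl92]{Orl} D.~Orlov, \emph{Projective bundles, monoidal transformations, and derived categories of coherent sheaves}, Izv. Ross. Akad. Nauk Ser. Mat. \textbf{56} (1992), 852--862.

\bibitem[Plo07]{Plo} D.~Ploog, \emph{Equivariant autoequivalences for finite group actions}, Adv. Math. \textbf{216} (2007), 62--74.

\bibitem[ST01]{ST} P.~Seidel and R.~Thomas, \emph{Braid group actions on derived categories of coherent sheaves}, Duke Math. J. \textbf{108} (2001), 37--108.

\end{thebibliography}

\end{document}
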